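\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\WAP}{\mathcal{WAP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Eberlein Decomposition Inside Model Sets]
{On the Eberlein Decomposition Inside Model Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Strungaru: if a weakly almost periodic measure is supported in a cut and project set with compact window, then so are its strongly almost periodic and null weakly almost periodic components. The proof works directly from the definitions, with one finite covering and one average. It applies unchanged to every set which is closed in the Bohr topology.
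\end{abstract}

\maketitle

\section{Introduction}

Quasicrystals are recognized by their diffraction. In the mathematical theory, a solid is represented by a translation bounded measure on a locally compact Abelian group $G$, and its diffraction pattern is the Fourier transform $\widehat{\gamma}$ of an autocorrelation $\gamma$ of that measure. The autocorrelation is weakly almost periodic, so it has an Eberlein decomposition
$$\gamma=\gamma_S+\gamma_0$$
into a strongly almost periodic measure and a null weakly almost periodic measure. The two terms correspond to the pure point part and the continuous part of $\widehat{\gamma}$ \cite{ARMA}, \cite{MoSt}. One can therefore study the two parts of the spectrum by locating the supports of $\gamma_S$ and $\gamma_0$.

The standard point sets in this subject are the model sets $\Lambda(W)$ of Meyer \cite{Meyer}, together with their subsets. For these, the supports were located by Strungaru (\cite{NS}, Theorem 4.6). Our goal is a simpler proof of that result, in its full generality:

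\medskip
\noindent{\bf Theorem \ref{main}.} Suppose that $(G\times H,\widetilde{L})$ is a cut and project scheme and that $W\subset H$ is compact. If $\mu\in\WAP(G)$ is supported in $\Lambda(W)$, then
$$\supp(\mu_S)\subset\Lambda(W) \quad\mbox{and}\quad \supp(\mu_0)\subset\Lambda(W)\,.$$

The proof in \cite{NS} is by domination. The measure $\mu$ is split into real and imaginary parts. By the uniform discreteness of $\Lambda(W)$, each part lies between two multiples of a comb $\sum g(x^*)\delta_x$ with $g\in C_C(H)$. Two further theorems are then applied: such combs are strongly almost periodic \cite{BM}, \cite{LR}, and the projection $\mu\mapsto\mu_S$ is positive \cite{ARMA}. This places $\mu_S$ in a larger model set, from which the extra points are removed one at a time. The subject is developed further in (\cite{NS2}, Section 8).

Later approaches rest on deeper results, and also give information which we do not pursue here. Lenz and Strungaru \cite{LS} use the theory of weakly almost periodic dynamical systems to show that $\mu_S$ lies in the hull of $\mu$. From this they derive support theorems for Meyer sets and for sets of finite local complexity. For Fourier transformable measures on second countable groups, Strungaru obtains the conclusion of Theorem \ref{main} for a finer decomposition into three terms, by means of the Poisson summation formula and a ping-pong lemma (\cite{NS3}, Theorem 4.1; see also \cite{NS4}). Aujogue \cite{Auj} proves an almost sure analogue for ergodic systems of weighted Meyer sets.

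The idea of our proof is as follows. Take a test function $f$ whose support misses $\Lambda(W)$. Its translate by $t$ still misses $\Lambda(W)$ whenever $(t,0)$ is close to zero in the compact group $(G\times H)/\widetilde{L}$. On all these translates, $\mu_S$ and $\mu_0$ cancel. If $\mu_S(f)$ were not zero, almost periodicity would keep $\mu_S$ away from zero on a positive proportion of the translates, and a null measure cannot cancel that much.

This argument needs no comparison measure, no positivity of the projection, no reduction to real measures and no uniform discreteness. It also makes no use of hulls or Fourier transforms. The existence of the Eberlein decomposition is quoted only because it defines the measures $\mu_S$ and $\mu_0$ in the statement.

The tools themselves are classical. The group $(G\times H)/\widetilde{L}$ comes from the torus parametrisation of model sets \cite{BHP}, \cite{Sch}, and it is also used in \cite{LR}. Lemma \ref{key} adapts the usual proof that a non-negative almost periodic function with mean zero vanishes. That fact is due to Bohr \cite{Bohr}, and the approach through compactness to Bochner and von Neumann; see \cite{vN}. Our contribution is the observation that these two ideas suffice for Theorem \ref{main}.

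Here is the plan of the paper. Sections \ref{ms} and \ref{ap} contain the definitions. The proof is in Section \ref{proofsec}, and in Section \ref{auto} we recall how the theorem is applied to autocorrelations.

\section{Model Sets}\label{ms}

Throughout, $G$ denotes a $\sigma$-compact locally compact Abelian group, with Haar measure $\Vol$. All groups are Hausdorff.

\begin{defi}
Let $H$ be a locally compact Abelian group and let $\widetilde{L}\subset G\times H$ be a lattice, that is, a discrete subgroup for which
$$\TT:=(G\times H)/\widetilde{L}$$
is compact. The pair $(G\times H,\widetilde{L})$ is a {\bf cut and project scheme} if $\widetilde{L}$ projects injectively to $G$ and densely to $H$. The points of $\widetilde{L}$ are then written $(x,x^*)$. For a {\bf window} $W\subset H$ we put
$$\Lambda(W):=\{x\in G \mid (x,w)\in\widetilde{L} \mbox{ for some } w\in W\}\,.$$
\end{defi}

The name {\bf model set} is used when $W$ is precompact and has non-empty interior. We make no assumption on the interior of $W$.

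Let $q:G\times H\to\TT$ be the quotient map, and define a continuous homomorphism
$$\beta:G\to\TT\,,\qquad \beta(x):=q(x,0)\,.$$
The only fact we need about $\Lambda(W)$ is a restatement of its definition.

\begin{lemma}\label{preimage}
If $W\subset H$ is compact, then $\Lambda(W)=\beta^{-1}(C)$ for a compact set $C\subset\TT$. In particular, $\Lambda(W)$ is closed.
\end{lemma}

\noindent{\bf Proof:} We have $(x,w)\in\widetilde{L}$ if and only if $\beta(x)=q(0,-w)$. So we can take $C:=q(\{0\}\times(-W))$. \qed

\section{Almost Periodic Measures}\label{ap}

We use the same definitions as \cite{NS}, which follows \cite{ARMA}. Let $C_U(G)$ be the space of bounded uniformly continuous complex functions on $G$ with the norm $\|\cdot\|_\infty$, and let $C_C(G)$ be the subspace of functions with compact support. We write
$$T^tf(y):=f(y-t)\,,\qquad f^\dagger(y):=f(-y)\,.$$

Measures are complex Radon measures. Thus a measure $\mu$ is supported in a closed set $A$ exactly when $\mu(f)=0$ for all $f\in C_C(G)$ whose support misses $A$. By the definition of convolution,
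\begin{equation}\label{conv}
\mu(T^tf)=(\mu*f^\dagger)(t)\,.
\end{equation}
We call $\mu$ {\bf translation bounded} if $\mu*f\in C_U(G)$ for all $f\in C_C(G)$.

Fix a van Hove sequence $\{A_n\}$. All we use is that the $A_n$ are compact sets of positive volume with $\Vol((A_n-s)\setminus A_n)/\Vol(A_n)\to0$ for each $s\in G$. The {\bf mean} of $g\in C_U(G)$ is
$$M(g):=\lim_n\frac{1}{\Vol(A_n)}\int_{A_n}g(t)\,dt\,,$$
when this limit exists. For $g\in C_U(G)$ and $s\in G$ we have
\begin{equation}\label{shift}
M(|g|)=0\quad\Longrightarrow\quad M(|T^sg|)=0\,,
\end{equation}
because $\int_{A_n}|T^sg|\leq\int_{A_n}|g|+\|g\|_\infty\Vol((A_n-s)\setminus A_n)$.

\begin{defi}
A function $g\in C_U(G)$ is {\bf Bohr almost periodic} if its orbit $\{T^tg\mid t\in G\}$ has compact closure in the norm topology. It is {\bf weakly almost periodic} if the orbit has compact closure in the weak topology, and {\bf null weakly almost periodic} if in addition $M(|g|)=0$.

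A translation bounded measure $\mu$ is {\bf strongly}, {\bf weakly} or {\bf null weakly almost periodic} if all the functions $\mu*f$ with $f\in C_C(G)$ are, respectively, Bohr, weakly or null weakly almost periodic. These three classes are denoted by $\SAP(G)$, $\WAP(G)$ and $\WAP_0(G)$.
\end{defi}

The notation in the main theorem comes from the following result.

\begin{theorem}[\cite{ARMA}, Theorems 7.2 and 8.1]
For each $\mu\in\WAP(G)$ there is exactly one pair $\mu_S\in\SAP(G)$, $\mu_0\in\WAP_0(G)$ with $\mu=\mu_S+\mu_0$.
\end{theorem}

\section{Supports of the two components}\label{proofsec}

We begin with a lemma about functions.

\begin{lemma}\label{key}
Let $\varphi$ be Bohr almost periodic, let $\psi\in C_U(G)$ satisfy $M(|\psi|)=0$, and let $U$ be an open neighbourhood of $0$ in $\TT$. If $\varphi+\psi$ vanishes on $\beta^{-1}(U)$, then $\varphi(0)=0$.
\end{lemma}

\noindent{\bf Proof:} Let $\epsilon>0$. In the topological group $\TT\times C_U(G)$, consider the points $p(t)$ and the open neighbourhood $N$ of zero given by
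$$p(t):=(\beta(t),T^t\varphi)\,,\qquad N:=U\times\{g\mid \|g\|_\infty<\epsilon\}\,.$$
The closure of $p(G)$ is compact, since $\TT$ is compact and $\varphi$ is Bohr almost periodic. It is covered by the open sets $p(s)+N$ with $s\in G$, because $z-N$ meets $p(G)$ for each $z$ in the closure. Hence $p(G)\subset p(F)+N$ for some finite set $F\subset G$.

So for each $t\in G$ there is an $s\in F$ with
$$\beta(t-s)\in U\quad\mbox{and}\quad\|T^t\varphi-T^s\varphi\|_\infty<\epsilon\,.$$
The first relation gives $\varphi(t-s)=-\psi(t-s)$. The second, evaluated at the point $t$, gives $|\varphi(0)-\varphi(t-s)|<\epsilon$. Therefore
$$|\varphi(0)|\leq\epsilon+\sum_{s\in F}|\psi(t-s)|\qquad\mbox{for all } t\in G\,.$$
Average this over $t\in A_n$ and let $n\to\infty$. By (\ref{shift}) we get $|\varphi(0)|\leq\epsilon$, and $\epsilon$ was arbitrary. \qed

\medskip
The main theorem follows by applying the lemma to the translates of a test function.

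\begin{theorem}\label{main}
Suppose that $(G\times H,\widetilde{L})$ is a cut and project scheme and that $W\subset H$ is compact. If $\mu\in\WAP(G)$ is supported in $\Lambda(W)$, then
$$\supp(\mu_S)\subset\Lambda(W) \quad\mbox{and}\quad \supp(\mu_0)\subset\Lambda(W)\,.$$
\end{theorem}

\noindent{\bf Proof:} Write $\Lambda(W)=\beta^{-1}(C)$ as in Lemma \ref{preimage}. Let $f\in C_C(G)$ have support $K$ disjoint from $\Lambda(W)$. We must show that $\mu_S(f)=\mu_0(f)=0$. Put
$$\varphi(t):=\mu_S(T^tf)\,,\qquad\psi(t):=\mu_0(T^tf)\,,\qquad U:=\TT\setminus(C-\beta(K))\,.$$
By (\ref{conv}), $\varphi$ is Bohr almost periodic, $\psi\in C_U(G)$ and $M(|\psi|)=0$. As $C$ and $\beta(K)$ are compact and disjoint, $U$ is open and contains $0$.

If $\beta(t)\in U$, then $\beta(t+K)$ misses $C$, so the support $t+K$ of $T^tf$ misses $\Lambda(W)$, and
$$\varphi(t)+\psi(t)=\mu(T^tf)=0\,.$$
Lemma \ref{key} now gives $\mu_S(f)=\varphi(0)=0$. Finally, $\mu_0(f)=\mu(f)-\mu_S(f)=0$. \qed

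\begin{remark}
Nothing was used about $\beta$ except that it is a continuous homomorphism into a compact Abelian group. Hence Theorem \ref{main} holds, with the same proof, for the preimage of any compact set under any such homomorphism. These preimages are exactly the subsets of $G$ which are closed in the Bohr topology. An example is $\Z\cup\sqrt{2}\,\Z\subset\R$, which is not uniformly discrete and so lies in no model set.
\end{remark}

\begin{remark}
The theorem fails for precompact windows in general. Take $G=\Z$, $H=\R/\Z$, $\widetilde{L}=\{(n,n\sqrt{2}+\Z)\mid n\in\Z\}$ and $W=H\setminus\{0\}$. Then $\mu=\delta_\Z-\delta_0$ is supported in $\Lambda(W)=\Z\setminus\{0\}$, while $\mu_S=\delta_\Z$ is not.
\end{remark}

\section{On the autocorrelation of weighted model combs}\label{auto}

We finish with the form of Theorem \ref{main} that is used in diffraction theory (\cite{NS}, Theorem 5.1 i)). An {\bf autocorrelation} of a translation bounded measure $\omega$ is a vague cluster point of the measures
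$$\gamma_n:=\frac{1}{\Vol(A_n)}\,\omega|_{A_n}*\widetilde{\omega|_{A_n}}\,,$$
where the tilde denotes reflection followed by complex conjugation. Every autocorrelation is translation bounded and positive definite, and every measure with these two properties is weakly almost periodic \cite{ARMA}, \cite{MoSt}.

\begin{cor}
Let $(G\times H,\widetilde{L})$ be a cut and project scheme and let $W\subset H$ be precompact. If $\gamma$ is an autocorrelation of a translation bounded measure supported in $\Lambda(W)$, then $\gamma_S$ and $\gamma_0$ are supported in $\Lambda(\overline{W-W})$.
\end{cor}

\noindent{\bf Proof:} The window $\overline{W-W}$ is compact, so $\Lambda(\overline{W-W})$ is closed by Lemma \ref{preimage}. This set contains $\Lambda(W)-\Lambda(W)$, so it supports every $\gamma_n$, and hence also $\gamma$. Now apply Theorem \ref{main}. \qed

\medskip
The diffraction results of (\cite{NS}, Theorem 5.1) depend on Theorem \ref{main} only through this corollary. They include the statement that the pure point spectrum and the continuous spectrum of such a measure are each either trivial or relatively dense. We refer to \cite{NS} for those deductions.

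\end{document}
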